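\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\g}{\gamma_s}
\newcommand{\tg}{\tilde\gamma_s}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quasi-invariance for Benjamin-Ono-BBM by decoupling]
{Quasi-invariance for the periodic Benjamin-Ono-BBM equation: a short proof by decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

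\begin{document}

\begin{abstract}
Genovese, Luc\`a and Tzvetkov proved that Gaussian measures of regularity $s>1$, restricted to a ball of the energy space, are quasi-invariant under the Benjamin-Ono-BBM flow, with densities in $L^p$ for some $p>1$. Forlano extended this to $s>\frac12$. We give a short and elementary proof for all $s>\frac12$. Once its factor of lowest frequency is decoupled, the cubic form that drives the transport becomes a quadratic form whose Hilbert-Schmidt norm is controlled by the conserved energy.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Benjamin-Ono-BBM equation
\begin{equation}\label{eq:BOBBM}
\partial_t u+\partial_t|D_x|u+\partial_x u+\partial_x(u^2)=0
\end{equation}
for a real function $u=\sum_{n\neq0}u_ne^{inx}$ with mean zero on $\T=\R/2\pi\Z$. Here $|D_x|$ is the Fourier multiplier with symbol $|n|$. Let $H^\sigma$ be the Sobolev space of such functions, with norm $\|u\|_{H^\sigma}^2=\sum_{n\geq1}n^{2\sigma}|u_n|^2$. By \cite{Mam}, if $\sigma>\frac12$ then each datum $u\in H^\sigma$ gives rise to a unique solution $t\mapsto\Phi_tu$ in $C(\R;H^\sigma)$. This defines the flow, and it is the only result on \eqref{eq:BOBBM} that we take from the literature. The conserved energy is the norm
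$$
\En[u]:=\Big(\|u\|_{L^2}^2+4\pi\|u\|_{H^{1/2}}^2\Big)^{1/2}
=\Big(4\pi\sum_{n\geq1}(1+n)|u_n|^2\Big)^{1/2}.
$$

Let $(g_n)_{n\geq1}$ be independent complex Gaussian variables with density $\pi^{-1}e^{-|z|^2}$, and put $g_{-n}=\bar g_n$. For $s>\frac12$ let $\g$ be the law of
$$
\sum_{n\neq0}\frac{g_n}{|n|^{s+1/2}}e^{inx}.
$$
We fix $\sigma\in(\frac12,s)$ and regard $\g$ as a Borel measure on $H^\sigma$. Given $R>0$, set
$$
B:=\{u\in H^\sigma:\En[u]\leq R\},\qquad \tg(A):=\g(A\cap B).
$$
A measure is called quasi-invariant under a map if its image is absolutely continuous with respect to it. The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}\label{th:main}
Let $s>\frac12$ and $R>0$. For every $t\in\R$ the measure $\tg$ is quasi-invariant under $\Phi_t$, and the density of its image belongs to $L^p(\tg)$ for some $p=p(t,R)>1$. More precisely, there is $C_s>0$, depending only on $s$, such that for $t\neq0$ one may take any
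$$
1<p<\big(1-e^{-C_sR|t|}\big)^{-1}.
$$
\end{theorem}

\begin{remark}
It follows that $\g$ itself is quasi-invariant. Indeed, if $\g(A)=0$ then $\Phi_t^{-1}(A)\cap B$ is $\g$-null for each $R$, and the balls $B$ exhaust $H^\sigma$ as $R\to\infty$.
\end{remark}

Questions of this kind go back to Cameron and Martin \cite{CM} for translations, to Ramer \cite{Ram} for nonlinear maps, and to Cruzeiro \cite{Cru} for flows of vector fields with exponentially integrable divergence. Their study for Hamiltonian PDEs was begun by Tzvetkov \cite{Tz}. That paper and \cite{GLT1} treat \eqref{eq:BOBBM} with $|D_x|$ replaced by a higher power.

For $s>1$, quasi-invariance with a density in some $L^p$, $p>1$, is the main result of Genovese, Luc\`a and Tzvetkov \cite[Theorem 1.1]{GLT}. The extension to $s>\frac12$ is due to Forlano \cite{For}. In both works the main task is to show that the cubic form
\begin{equation}\label{eq:FN}
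F_N(u):=\frac{d}{dt}\|P_N\Phi^N_tu\|_{H^{s+1/2}}^2\Big|_{t=0}
\end{equation}
has exponential tails on the energy ball, uniformly in $N$. Here $\Phi^N_t$ is a Galerkin approximation of the flow. In \cite{GLT} this is done by combining a commutator estimate, a Wick expansion giving the rate of convergence of $F_N$, hypercontractivity, and tail bounds for two norms of $u$. In \cite{For} it is done with the Bou\'e-Dupuis variational formula, followed by a dyadic decomposition and an analysis of cases. There the densities are then bounded for short times as in \cite{CT}, and for long times by an iteration adapted from \cite{FT}.

Our proof needs none of these tools. We write $F_N(u)=T_N(u,u)$, where $T_N(a,b)$ is linear in $a$ and quadratic in $b$, and $a$ carries the lowest of the three frequencies. For fixed $a$, this is a traceless quadratic form in the Gaussian coordinates of $b$, and its Hilbert-Schmidt norm is at most a constant times $\En[a]$. If $a$ and $b$ were independent, the cut-off would therefore give an exponential moment at once. We reduce to this situation by means of the identity
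\begin{equation}\label{eq:average}
F_N(u)=\frac1{\g(B)}\int_BT_N(u+v,u-v)\,\g(dv).
\end{equation}
The functions $u+v$ and $u-v$ are independent under $\g\otimes\g$. Moreover, since we average over $B$ only, $u+v$ still has bounded energy.

What is new here is this use of decoupling together with the Hilbert-Schmidt bound. The ingredients have a long history. Decoupling by an independent copy and Jensen's inequality is classical, see \cite{Kwa}. The rotation of the pair $(u,v)$ is the one used by Fernique \cite{Fer}, and Lemma \ref{lem:gauss} is the standard computation behind the Hanson-Wright inequality \cite{HW}. The symmetrisation of $F_N$ and the scale $1/R$ of its exponential moment already appear in \cite{For}. The passage from the moment bound to the theorem is the Yudovich-type argument of \cite{Tz,GLT}. We run it with Jensen's inequality in place of H\"older's, so that it reaches all times in one step.

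Section \ref{sec:det} deals with the Galerkin flow and the Hilbert-Schmidt bound. The exponential moment is estimated in Section \ref{sec:exp}, and Theorem \ref{th:main} is deduced in Section \ref{sec:qi}.

\medskip
{\bf Notations.}
From now on the indices $k,l,n$ are positive integers. We write $P_N$ for the projection onto the frequencies in $[-N,N]$. The adjoint of a matrix or column vector is marked by a star, and $\|Q\|_{\HS}^2=\sum_{n,l}|Q_{n,l}|^2$. The constants implied by $\lesssim$ depend only on $s$.

\section{Deterministic estimates}\label{sec:det}

Equation \eqref{eq:BOBBM} reads $\partial_tu=X(u)$, with $X(u):=-(1+|D_x|)^{-1}\partial_x(u+u^2)$. For $N\in\N$ let $\Phi^N_t$ be the flow of the vector field $X_N(u):=P_NX(P_Nu)$. It leaves the modes $n>N$ fixed, while
\begin{equation}\label{eq:ode}
\dot u_n=-\frac{in}{1+n}\Big(u_n+\sum_{k+l=n}u_ku_l+2\sum_{k\leq N-n}\bar u_ku_{k+n}\Big),\qquad n\leq N.
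\end{equation}
Let $w_n$ be real weights and $m_n:=nw_n/(1+n)$. Multiply \eqref{eq:ode} by $2w_n\bar u_n$, take real parts and sum over $n$. The linear term drops out, and we obtain
\begin{equation}\label{eq:weights}
\begin{aligned}
\frac d{dt}\sum_{n\leq N}w_n|u_n|^2
&=2\sum_{k+l\leq N}(m_{k+l}-2m_l)\Im(u_ku_l\bar u_{k+l})\\
&=2\sum_{k+l\leq N}(m_{k+l}-m_k-m_l)\Im(u_ku_l\bar u_{k+l}),
\end{aligned}
\end{equation}
where the second line comes from the symmetry $k\leftrightarrow l$.

\begin{proposition}\label{prop:flow}
The flow $\Phi_t^N$ is global. It preserves $\En$ and the Lebesgue measure in the variables $(u_1,\dots,u_N)\in\mathbb C^N$. For all $u\in H^\sigma$ and $t\in\R$ we have $\Phi^N_tu\to\Phi_tu$ in $H^\sigma$ as $N\to\infty$.
\end{proposition}

\begin{proof}
For $w_n=1+n$ we have $m_n=n$, so \eqref{eq:weights} vanishes. Thus $\En$ is conserved and the solutions of \eqref{eq:ode} are global. The two sums in \eqref{eq:ode} involve $u_n$ only through $\bar u_n$. Hence the divergence $2\Re\sum_n\partial\dot u_n/\partial u_n$ is zero, and Liouville's theorem applies.

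Now fix $u\in H^\sigma$ and $t_0>0$. The space $H^\sigma(\T)$ is an algebra on which $(1+|D_x|)^{-1}\partial_x$ is bounded. Therefore $X_N\to X$ pointwise, and the $X_N$ have a common bound and a common Lipschitz constant $\Lambda$ on the ball of radius $1+\sup_{|t|\leq t_0}\|\Phi_tu\|_{H^\sigma}$. By dominated convergence,
$$
\varepsilon_N:=\int_{-t_0}^{t_0}\|(X_N-X)(\Phi_\tau u)\|_{H^\sigma}\,d\tau\longrightarrow0.
$$
Let $d_N(t):=\|\Phi^N_tu-\Phi_tu\|_{H^\sigma}$ for $|t|\leq t_0$. As long as $d_N\leq1$, we have $d_N(t)\leq\varepsilon_N+\Lambda|\int_0^td_N|$, and so $d_N(t)\leq\varepsilon_Ne^{\Lambda t_0}$ by Gronwall's lemma. For large $N$ this bound is less than $1$, so by continuity it holds on all of $[-t_0,t_0]$.
\end{proof}

Next we take $w_n=n^{2s+1}$ in \eqref{eq:weights} and group the terms $(k,l)$ and $(l,k)$. This shows that the function \eqref{eq:FN} is given by $F_N(u)=T_N(u,u)$, where
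\begin{equation}\label{eq:T}
T_N(a,b):=\sum_{k\leq l,\ k+l\leq N}c_{k,l}\Im(a_kb_l\bar b_{k+l})
\end{equation}
and
$$
c_{k,l}:=(4-2\delta_{k,l})\big(m(k+l)-m(k)-m(l)\big),\qquad m(x):=\frac{x^{2s+2}}{1+x}.
$$

\begin{proposition}\label{prop:HS}
There is $K>0$, depending only on $s$, with the following property. For all $N\in\N$ and $a\in H^\sigma$ there is a Hermitian $N\times N$ matrix $Q(a)$ of trace zero such that
$$
\|Q(a)\|_{\HS}\leq K\,\En[a]
$$
and such that $T_N(a,b)=z^*Q(a)z$ for all $b\in H^\sigma$, where $z:=(n^{s+1/2}b_n)_{n\leq N}$.
\end{proposition}

\begin{proof}
We have $m(0)=0$ and $0\leq m'(x)\leq(2s+2)x^{2s}$ for $x\geq0$. Hence, for $k\leq l$,
$$
|c_{k,l}|\leq4\int_0^k|m'(l+x)-m'(x)|\,dx\lesssim k\,l^{2s}.
$$
By \eqref{eq:T} we have $T_N(a,b)=\Im(z^*Lz)$, where
$$
L_{k+l,l}:=\frac{c_{k,l}\,a_k}{l^{s+1/2}(k+l)^{s+1/2}}\qquad\text{for }k\leq l,\ k+l\leq N,
$$
and all other entries of $L$, including the diagonal ones, are zero. We take $Q(a):=(L-L^*)/(2i)$, which is Hermitian and has trace zero. Since $|L_{k+l,l}|\lesssim k|a_k|/l$,
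\[
\|Q(a)\|_{\HS}^2\leq\|L\|_{\HS}^2\lesssim\sum_kk^2|a_k|^2\sum_{l\geq k}\frac1{l^2}\leq2\sum_kk|a_k|^2\leq\En[a]^2.\qedhere
\]
\end{proof}

\section{Exponential moment estimates}\label{sec:exp}

Observe first that $\g(B)>0$. Indeed, as $s>\frac12$, the mean of $\En[u-P_nu]^2$ is less than $R^2/2$ for large $n$. The independent events $\En[u-P_nu]^2\leq R^2/2$ and $\En[P_nu]^2\leq R^2/2$ then both have positive probability, and their intersection lies in $B$. We may thus define
$$
M:=\frac3{\g(B)},\qquad\kappa:=8KR.
$$
This section is devoted to the following bound.

\begin{proposition}\label{prop:exp}
For every $N\in\N$,
$$
\int e^{|F_N|/\kappa}\,d\tg\leq M.
$$
\end{proposition}

It rests on one Gaussian integral.

\begin{lemma}\label{lem:gauss}
Let $g=(g_n)_{n\leq N}$, and let $Q$ be a Hermitian $N\times N$ matrix of trace zero with $\|Q\|_{\HS}\leq\frac12$. Then $E[e^{g^*Qg}]\leq e^{1/4}$.
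\end{lemma}

\begin{proof}
The law of $g$ is unitarily invariant, so we may assume that $Q$ is diagonal. Its entries $\mu_n$ satisfy $\sum\mu_n=0$ and $\sum\mu_n^2\leq\frac14$. The $|g_n|^2$ are independent exponential variables of mean one, and $(1-x)^{-1}\leq e^{x+x^2}$ for $|x|\leq\frac12$. Therefore $E[e^{g^*Qg}]=\prod_n(1-\mu_n)^{-1}\leq e^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
We begin by proving \eqref{eq:average}. The measure $\tg(dv)$ is invariant under the rotation $v_n\mapsto iv_n$ of any single mode, because both $\g$ and $\En$ are. Expand the product
$$
(u_k+v_k)(u_l-v_l)(\bar u_{k+l}-\bar v_{k+l}).
$$
Since $k+l\notin\{k,l\}$, no mode of $v$ appears together with its conjugate. Each term containing a mode of $v$ is therefore multiplied by $i$, $-i$ or $-1$ when that mode is rotated, so its integral against $\tg(dv)$ is zero. Only $u_ku_l\bar u_{k+l}$ is left, and \eqref{eq:average} follows.

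Let $\lambda=\pm1/\kappa$. By \eqref{eq:average} and Jensen's inequality,
$$
\g(B)\int e^{\lambda F_N}\,d\tg\leq\int_B\int_Be^{\lambda T_N(u+v,u-v)}\,\g(dv)\,\g(du).
$$
Set $a=(u+v)/\sqrt2$ and $b=(u-v)/\sqrt2$. This change of variables is unitary on each pair $(u_n,v_n)$, so it preserves $\g\otimes\g$. If $u,v\in B$, then $\En[a]\leq\sqrt2R$. Keeping only this constraint, we bound the last double integral by
$$
\int_{\{\En[a]\leq\sqrt2R\}}\Big(\int e^{2\sqrt2\lambda T_N(a,b)}\,\g(db)\Big)\g(da).
$$
By Proposition \ref{prop:HS}, the inner integral equals $E[e^{g^*Qg}]$ with $Q=2\sqrt2\lambda Q(a)$, and $\|Q\|_{\HS}\leq4KR/\kappa=\frac12$. It is thus at most $e^{1/4}$, by Lemma \ref{lem:gauss}. We conclude by adding the bounds for the two signs of $\lambda$, since $2e^{1/4}<3$.
\end{proof}

\section{Quasi-invariant measures}\label{sec:qi}

We now convert the exponential moment into a bound on the measure of transported sets.

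\begin{proposition}\label{prop:sets}
Let $t\in\R$ and $\theta:=e^{-\kappa|t|}$. For every Borel set $A\subset H^\sigma$,
\begin{equation}\label{eq:sets}
\tg(\Phi_t(A))\leq M^{1-\theta}\,\tg(A)^\theta.
\end{equation}
\end{proposition}

\begin{proof}
We first treat $\Phi^N_t$. Under $\g$, the vector $(u_1,\dots,u_N)$ is independent of the other modes, and its Lebesgue density is proportional to $\exp(-\|P_Nu\|_{H^{s+1/2}}^2)$. By Proposition \ref{prop:flow}, the map $\Phi^N_t$ preserves this Lebesgue measure and the set $B$. It also fixes the other modes. In view of \eqref{eq:FN}, for every Borel function $h$ bounded on $B$ we get
\begin{equation}\label{eq:change}
\int_{\Phi_t^N(A)}h\,d\tg=\int_Ah(\Phi^N_tu)\exp\Big(-\int_0^tF_N(\Phi^N_\tau u)\,d\tau\Big)\tg(du).
\end{equation}
Let $y(t):=\tg(\Phi_t^N(A))$, and note that $F_N$ is bounded on $B$ for fixed $N$. The case $h=1$ of \eqref{eq:change} shows that $y$ is $C^1$, and that it is either identically zero or everywhere positive. We may assume the latter. Differentiating, and using \eqref{eq:change} with $h=F_N$, we find
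$$
y'(t)=-\int_{\Phi_t^N(A)}F_N\,d\tg.
$$
Jensen's inequality and Proposition \ref{prop:exp} now give
$$
\exp\Big(\frac{|y'(t)|}{\kappa\,y(t)}\Big)\leq\frac1{y(t)}\int_{\Phi^N_t(A)}e^{|F_N|/\kappa}\,d\tg\leq\frac M{y(t)}.
$$
In other words, the positive function $Y:=\log(M/y)$ satisfies $|Y'|\leq\kappa Y$. Hence $Y(t)\geq\theta\,Y(0)$, which is \eqref{eq:sets} with $\Phi_t^N$ in place of $\Phi_t$.

To let $N\to\infty$, take an open set $U\supset A$. If $u\in\Phi_t(A)$, then $\Phi^N_{-t}u\to\Phi_{-t}u\in U$ by Proposition \ref{prop:flow}, so $u\in\Phi_t^N(U)$ for all large $N$. By Fatou's lemma,
$$
\tg(\Phi_t(A))\leq\liminf_{N\to\infty}\tg(\Phi^N_t(U))\leq M^{1-\theta}\,\tg(U)^\theta.
$$
A finite Borel measure on a metric space is outer regular, so taking the infimum over $U$ yields \eqref{eq:sets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The case $t=0$ is trivial, so let $t\neq0$. The image of $\tg$ under $\Phi_t$ is the measure $A\mapsto\tg(\Phi_{-t}(A))$. By \eqref{eq:sets} it vanishes on $\tg$-null sets, and hence has a density $f$ with respect to $\tg$. For $x>0$, applying \eqref{eq:sets} at time $-t$ to the set $\{f>x\}$ gives
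$$
x\,\tg(f>x)\leq\int_{\{f>x\}}f\,d\tg\leq M^{1-\theta}\,\tg(f>x)^\theta.
$$
Therefore $\tg(f>x)\leq Mx^{-1/(1-\theta)}$. Since $\tg$ is finite, $f\in L^p(\tg)$ for all $1<p<(1-\theta)^{-1}$. This is the claim, with $C_s=8K$.
\end{proof}

\end{document}
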